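# "Stopping" of single photons with unit efficiency in a random gas of finite optical depth

Claude

*Autonomous unpublished manuscript*

## Abstract

The reversible transfer of a photon to a disordered cloud of three-level atoms is analyzed with the full dipole–dipole interaction. The atoms are at rest at known random positions in a ball and are individually addressed by the Stokes field. It is proved that, for a large cloud, storage and retrieval become perfect as soon as the resonant optical depth along a diameter exceeds 9. This corresponds to one atom per radiation mode. The threshold is sharp: below it a finite error remains for every control. Above it the storage state can be prescribed freely and may be a collective spin wave or the excitation of a single atom. No resonator and no spatial order are needed, and the density of the gas tends to zero.

## 1. Introduction

A quantum memory for light has to absorb a photon with certainty and release it into a chosen mode. Optically thick ensembles can do this without a strongly coupling resonator, by adiabatic rotation of a dark-state polariton [1]. Fleischhauer and Mewes [2] analyzed this transfer, its potential fidelity of unity and its sensitivity to decoherence.

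Unit fidelity is reached there only at infinite optical depth $D$. Gorshkov *et al.* [3] optimized the Maxwell–Bloch dynamics over all detunings and temporal control shapes. They found a minimum error of about $5.8/D$ at large $D$ for writing or reading. This is the standard benchmark for disordered ensembles. It assumes that the atoms emit independently into all directions other than that of the signal.

In ordered arrays the unwanted emission can be cancelled by interference. Numerical studies have found exponentially small errors for atoms along a nanofiber [4] and errors of order $(\ln N)^2/N^2$ for planar arrays of $N$ atoms [5]. The approach has been extended to layered and super-wavelength arrays [6], and combined with position-dependent couplings and level shifts [7]. These improvements rely on a lattice.

Interference also matters in a random cloud. Its collective decay rates are governed by the number of atoms per radiation mode [8]. Viggiano *et al.* [9] found numerically that a finite fraction of the rates vanishes above a critical optical depth. Such dark states do not by themselves provide a memory, since the excitation must be steered into one beam while the dipole–dipole interaction scatters it between the atoms.

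Here it is shown that local control achieves this. For a large uniform ball the optimal error tends to **zero at every fixed $D>9$**. For $D<9$ and a beam that illuminates the ball uniformly, the mean error is at least $\frac12(1-D/9)$. The gain over [2,3] has a price: the atomic positions must be fixed and known, the atoms must be addressed individually, and the optical transition must be nearly closed.

## 2. Individually addressed atoms

Let us first consider $N$ atoms at arbitrary distinct positions $\mathbf r_j$. The photon couples the ground state $|b\rangle$ to an excited state $|a\rangle$ through a circular dipole $\mathbf e=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$. A Stokes field of complex Rabi frequency $\Omega_j(t)$ couples $|a\rangle$ to a storage state $|c\rangle$. The resonant wave number and the decay rate from $|a\rangle$ to $|b\rangle$ are set to one. All other decay of $|a\rangle$ occurs independently at a rate $\epsilon$.

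For one excitation, the amplitudes $P_j$ of $|a\rangle_j$ and $S_j$ of $|c\rangle_j$ obey the usual Born–Markov equations [4,5]

$$
\dot P=-\tfrac12MP+i\Omega S,\qquad \dot S=i\Omega^*P,\qquad \Omega={\rm diag}(\Omega_j),\tag{1}
$$

where

$$
M_{jj}=1+\epsilon,\qquad M_{jk}=-6\pi i\,\mathbf e^*\!\cdot\mathsf G(\mathbf r_j-\mathbf r_k)\cdot\mathbf e,\qquad \mathsf G=(1+\nabla\nabla)\frac{e^{ir}}{4\pi r}.\tag{2}
$$

Thus $M=\Gamma+\epsilon+iV$ with real symmetric matrices $\Gamma$ and $V$.

Far-field patterns are functions of the direction $\mathbf n$ and form the space $\mathcal H=L^2(S^2,d\mathbf n/4\pi)$. An atom at $\mathbf r$ has the pattern $v(\mathbf r)=e^{-i\mathbf n\cdot\mathbf r}$, a unit vector in $\mathcal H$. Put $v_j=v(\mathbf r_j)$ and $AP=\sum_jP_jv_j$. The overlaps $\langle v_j,v_k\rangle=\sin r_{jk}/r_{jk}$ are real, and

$$
\Gamma=A^\dagger d\,A,\qquad d(\mathbf n)=\tfrac34(1+n_z^2)\in[\tfrac34,\tfrac32].\tag{3}
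$$

The scalar product weighted with the dipole pattern $d$ carries a subscript $d$. The radiated flux is $\|AP\|_d^2$. The amplitude emitted into a mode $\varphi$ with $\|\varphi\|_d=1$ is

$$
\mathcal E(t)=\langle\varphi,AP\rangle_d=u^\dagger P,\qquad u=A^\dagger d\,\varphi,\qquad uu^\dagger\le\Gamma.\tag{4}
$$

Let $\eta(s,\varphi)$ be the supremum of $\int|\mathcal E|^2dt$ over all controls of finite duration, starting from $P=0$, $S=s$. For a given control the map $s\mapsto\mathcal E$ is a linear contraction. Hence $\sqrt\eta$ changes by at most $\|s-s'\|$ when $s$ is replaced by $s'$.

**Exact efficiency.** The Stokes field conserves the population $|P_j|^2+|S_j|^2$ of each atom. With $X=\int PP^\dagger dt$, eq. (1) therefore implies

$$
F_j(X)\equiv{\rm Re}\,(MX)_{jj}\le|s_j|^2.\tag{5}
$$

Local conservation laws are known to give semidefinite bounds in photonics and quantum control [10]. In the present case the bound is exact:

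$$
\eta(s,\varphi)=\sup\{u^\dagger Xu:\ X\ge0,\ F_j(X)\le|s_j|^2\text{ for all }j\}.\tag{6}
$$

To see this, take a feasible $X$. By continuity in $s$ one may assume $|s_j|^2>\max(F_j,0)$ for all $j$. Put $\xi=(u^\dagger Xu)^{1/2}$, and choose an orthonormal basis in which all components of $X^{1/2}u$ equal $\xi/\sqrt N$. Applying $\sqrt N X^{1/2}$ to this basis gives vectors $p^{(1)},\dots,p^{(N)}$ with

$$
X=\frac1N\sum_ip^{(i)}p^{(i)\dagger},\qquad u^\dagger p^{(i)}=\xi.
$$

Let $f(t)$ be a smooth normalized envelope on $[0,t_p]$. Stretch it in time until

$$
\max_t|f(t)|^2\,|p^{(i)}_j|^2<|s_j|^2-\max(F_j,0)\qquad\text{for all }i,j.
$$

Short Stokes pulses of adjustable phase generate any $SU(2)$ rotation of $(P_j,S_j)$. At intervals $h$, use them to set $P=f(t)p^{(i)}$, with $i$ running cyclically from $1$ to $N$. In each cycle the population of atom $j$ falls by $Nh|f|^2F_j+O(h^2)$. At time $t$ it therefore equals

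$$
|s_j|^2-F_j\int_0^t|f|^2dt'+O(h),
$$

which for small $h$ always suffices for the next rotation. The output is $\xi f(t)+O(h)$. This proves (6). It also shows that the envelope can be prescribed, provided it is long enough. The pulses are computed in advance and involve no measurement.

**A criterion for unit efficiency.** Call weights $w\in[0,2]^N$ *admissible* if $W={\rm diag}(w_j)$ satisfies

$$
H_W\equiv\tfrac12(WM+M^\dagger W)\ge uu^\dagger.\tag{7}
$$

The choice $w_j=1$ is admissible. Since $\sum_jw_jF_j(X)={\rm tr}\,H_WX$, the minimax theorem for a bilinear function with one compact convex domain [11] gives

$$
\sup_{X\ge0}\bigl[u^\dagger Xu-2\sigma(X)\bigr]=\min_{w\ \rm admissible}\sum_jw_j|s_j|^2,\qquad \sigma=\sum_j\bigl(F_j-|s_j|^2\bigr)_+.\tag{8}
$$

Suppose that $\|s\|=1$ and that the right side exceeds $1-\delta$. Then some $X$ has $u^\dagger Xu>1-\delta+2\sigma$. Since also $u^\dagger Xu\le\sum_jF_j\le1+\sigma$, it follows that $\sigma<\delta$. Raising $|s_j|^2$ to $\max(|s_j|^2,F_j)$ makes $X$ feasible and moves $s$ by at most $\sqrt\sigma$. Hence

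$$
\sum_jw_j|s_j|^2>1-\delta\ \text{ for all admissible }w\quad\Longrightarrow\quad\sqrt{\eta(s,\varphi)}\ge\sqrt{1-\delta}-\sqrt\delta.\tag{9}
$$

The weight $w_j$ can be read as the value of an excitation on atom $j$. The task is to show that no atom can be assigned a value much below one.

**Storage.** Writing is the time reverse of reading [3]. A photon in the reversed mode $\varphi^*(-\mathbf n)$ adds a source $u^*\mathcal E_{\rm in}(t)$ to $\dot P$, up to a constant phase. Because $M$ is symmetric, the control $\Omega^*(t_p-t)$ generates the transposed propagator. Thus

$$
s^{T}S(t_p)=\int_0^{t_p}\mathcal E_{\rm in}(t_p-t)\,\mathcal E(t)\,dt.\tag{10}
$$

The optimal efficiency for writing into the spin wave $s^*$ is therefore again $\eta(s,\varphi)$. By (6) it depends only on the moduli $|s_j|$.

## 3. Random clouds: the limit set by the number of modes

From now on the positions are independent, with the uniform distribution $\mu$ on a ball of radius $R$. The resonant cross section is $3\lambda^2/2\pi=6\pi$. The optical depth along the diameter in the $z$ direction is thus

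$$
D=6\pi\cdot\frac{3N}{4\pi R^3}\cdot2R=\frac{9N}{R^2}.\tag{11}
$$

Let $\Pi_l$ project onto the spherical harmonics of degree $l$. These describe rays with impact parameter $l$, so about $R^2$ modes meet the cloud. A *beam* will be a normalized mode, chosen independently of the positions, with

$$
\Pi_l\varphi=0\quad(l\ge R),\qquad\|\Pi_l\varphi\|^2\le C_0\,\frac{2l+1}{R^2}\quad(l<R),\tag{12}
$$

where $C_0$ does not depend on $R$. The basic example is a collimated beam with direction $\mathbf n_0$ and a fixed continuous transverse profile $\zeta$ on $[0,1]$:

$$
\varphi(\mathbf n)\propto\sum_{l<R}(2l+1)\,\zeta(l/R)\,{\rm P}_l(\mathbf n\cdot\mathbf n_0).
$$

Here ${\rm P}_l$ is a Legendre polynomial. This includes a Gaussian beam of waist proportional to $R$, truncated at the edge of the cloud, and the uniform beam $\zeta=1$.

The emitted pattern always lies in the range of $A$. By (3), every normalized $s$ obeys

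$$
1-\eta(s,\varphi)\ge{\rm dist}_d^2(\varphi,{\rm ran}A)\ge\tfrac34\langle\varphi,(1-\Pi_A)\varphi\rangle,
$$

where $\Pi_A$ is the orthogonal projector onto that range in $\mathcal H$. Rotational invariance and Schur's lemma give $\mathbb E(1-\Pi_A)=\sum_le_l\Pi_l$ with $e_l\ge0$. Since $\Pi_A$ has rank at most $N$,

$$
\sum_{l<R}(2l+1)e_l\ge\lceil R\rceil^2-N.
$$

For the uniform beam, $\|\Pi_l\varphi\|^2=\|\varphi\|^2(2l+1)/\lceil R\rceil^2$ and $\|\varphi\|^2\ge\frac23$. One finds

$$
\mathbb E\Bigl[1-\sup_{\|s\|=1}\eta(s,\varphi)\Bigr]\ge\frac12\Bigl(1-\frac D9\Bigr).\tag{13}
$$

The same argument, with a different prefactor, applies to every profile bounded away from zero, including the truncated Gaussian. The bound holds for every $R$, even if $\epsilon=0$.

## 4. Light stopping above the critical optical depth

Counting modes gives only a necessary condition. A dipole configuration that radiates the desired beam will in general pump some atoms while it empties others, and so leave excitation behind. It will now be shown that the condition is nevertheless sufficient.

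**Theorem.** *Let $R\to\infty$ with $N/R^2\to\kappa>1$ and $\epsilon\ln R\to0$, and let $\varphi$ be a beam with fixed $C_0$. For every $\delta>0$ there is a set $\mathcal S$ of atoms, chosen from the positions and not depending on $\varphi$, such that for all large $R$, with probability at least $1-\delta$,*

$$
|\mathcal S|\ge(1-\delta)N\qquad\text{and}\qquad\eta(s,\varphi)\ge1-\delta
$$

*for every normalized $s$ supported on $\mathcal S$. Moreover, $\eta(s,\varphi)\to1$ in probability for any normalized spin wave whose moduli $|s_j|$ are prescribed independently of the positions.*

The proof has three steps. First, the radiation of a typical atom can be cancelled by the others. Second, the resulting dark states force admissible weights to be nearly equal. Third, their common value cannot be below one, so that (9) applies.

Constants $C,c>0$ do not depend on $R$. The symbol $O^*(x)$ denotes a quantity bounded by $Cx$ times a fixed power of $\ln R$.

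### 4.1. Auxiliary estimates

The Stein–Tomas theorem [12] states that $\int_{\mathbb R^3}|\langle v(\mathbf r),\psi\rangle|^4d^3r\le C\|\psi\|^4$. Hence

$$
\int|\langle v(\mathbf r),\psi\rangle|^4d\mu\le CR^{-3}\|\psi\|^4.\tag{14}
$$

In terms of spherical Bessel functions, $\|\Pi_lv(\mathbf r)\|^2=(2l+1)j_l(r)^2$. These numbers sum to one. Furthermore

$$
\Bigl\|\int vv^\dagger d\mu\Bigr\|=\max_l\int j_l^2\,d\mu\le CR^{-2}.\tag{15}
$$

Indeed, $d\mu\le CR^{-3}e^{-r^2/R^2}d^3r$. The operator obtained with this larger measure has the kernel $Ce^{-R^2|\mathbf n-\mathbf n'|^2/4}$, whose row integrals are $O(R^{-2})$.

Two classical properties of Bessel functions are needed [13]. For fixed $\vartheta>0$,

$$
\sum_{l\ge(1+\vartheta)L}(2l+1)j_l(r)^2\le Ce^{-cL}\qquad(r\le L).\tag{16}
$$

For $r>\nu=l+\frac12$, the modulus–phase representation gives

$$
r^2j_l(r)^2=\frac{\cos^2\theta_l(r)}{\theta_l'(r)},\qquad\sqrt{1-\nu^2/r^2}\le\theta_l'(r)\le1.\tag{17}
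$$

The matrix Chernoff bound [14] concerns a sum of independent positive $n\times n$ matrices, each of norm at most one. If the mean of the sum has norm at most $\lambda$, the norm of the sum exceeds $t\ge\lambda$ with probability at most $n(e\lambda/t)^t$. Apply it to the components $l<2R$ of $\sum_jv_jv_j^\dagger$, with $t=\ln R$. By (15) and (16),

$$
\|A\|^2\le2\ln R\quad\text{with probability tending to one.}\tag{18}
$$

Finally, let $b_w=\sum_kw_kb_k$ with fixed real functions $b_k$ and $|w_k|\le2$. Let $\Phi$ have Lipschitz constant $L$ and $\Phi(0)=0$. For $n$ independent points with distribution $\mu$,

$$
\mathbb E\sup_w\Bigl|\frac1n\sum_j\Phi(b_w(\mathbf r_j))-\int\Phi(b_w)d\mu\Bigr|\le\frac{CL}{\sqrt n}\sum_k\|b_k\|_{L^2(\mu)}.\tag{19}
$$

This follows from the symmetrization and contraction inequalities [15]. They bound the left side by $CL\sum_k\mathbb E|n^{-1}\sum_j\pm b_k(\mathbf r_j)|$ with independent random signs, and the Cauchy–Schwarz inequality then gives (19).

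### 4.2. Dark states of a random cloud

For $(\ln R)^{-4}\le\tau\le1$ define

$$
G=(\tau+AA^\dagger)^{-1},\qquad m(\mathbf r)=\langle v(\mathbf r),Gv(\mathbf r)\rangle.\tag{20}
$$

The function $m$ measures how strongly the cloud must be excited to imitate an extra atom at $\mathbf r$. By symmetry,

$$
\mathbb EG=\sum_lg_l\Pi_l,\qquad\bar m\equiv\mathbb Em=\sum_l(2l+1)g_lj_l^2.
$$

An equation for $g_l$ can be derived by the resolvent method for sample covariance matrices [16]. The concentration that this method needs is supplied here by (14). All estimates are uniform in $\tau$.

Let $G_j$ be the resolvent without atom $j$. Removing that atom increases $m(\mathbf r)$ by

$$
\frac{|\langle v(\mathbf r),G_jv_j\rangle|^2}{1+\langle v_j,G_jv_j\rangle}.
$$

The Efron–Stein inequality [15] bounds the variance of $m$ by the sum of the mean squares of these changes. With (14) and $\|G_j\|\le1/\tau$ this gives

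$$
\mathbb E\int(m-\bar m)^2d\mu\le CNR^{-3}\tau^{-4}=O^*(R^{-1}).\tag{21}
$$

Now add an independent atom at $\mathbf r$ and call the new resolvent $G_+$. Then $G_+v=Gv/(1+m)$, and $G-G_+$ is positive with trace at most $1/\tau$. Exchangeability of the $N+1$ atoms yields

$$
\tau\,\mathbb EG_++(N+1)\,\mathbb E\int\frac{Gvv^\dagger}{1+m}\,d\mu=1.
$$

Take the trace with $\Pi_l$, and replace $G_+$ by $G$ and $m$ by $\bar m$. The errors can be summed over $l$ using (21) and $\sum_l|\langle v,\Pi_lGv\rangle|\le1/\tau$. With

$$
x(\mathbf r)=\frac1{1+\bar m},\qquad\lambda_l=(N+1)\int xj_l^2\,d\mu,\qquad h_l=\frac1{\tau+\lambda_l},
$$

the result is $\sum_l(2l+1)|(\tau+\lambda_l)g_l-1|=O^*(R^{3/2})$. Together with (15) this implies

$$
\sum_l(2l+1)|g_l-h_l|=O^*(R^{3/2}),\qquad\int|\bar m-\hat m|\,d\mu=O^*(R^{-1/2}),\tag{22}
$$

where $\hat m=\sum_l(2l+1)h_lj_l^2$.

It remains to bound $h_l$ independently of $\tau$. This is the step that uses $\kappa>1$. Call $\beta\in[0,1)$ *covered* if there is a constant $K$ such that $h_l\le K$ for all $l<\beta R$, all large $R$ and all allowed $\tau$. The value $0$ is trivially covered.

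Suppose that the supremum $\beta_*$ of the covered values is less than one. Since $\kappa(1-\beta_*^3)>1-\beta_*^2$, there are a covered $\beta$ and a $\beta'\in(\beta_*,1)$ with

$$
\kappa(1-\beta'^3)>1-\beta^2.\tag{23}
$$

Integrate the identity $1=x+x\bar m$ over the shell $\beta'R\le r\le R$. Using (22) and splitting $\hat m$ at $l=\beta R$, one obtains

$$
(N+1)(1-\beta'^3)\le(N+1)(1+K)\int_{\rm shell}x\,d\mu+\sum_{l\ge\beta R}(2l+1)h_l\lambda_l+o(R^2).
$$

Because $h_l\lambda_l\le\min(1,\lambda_l/\tau)$, eq. (16) bounds the sum by $(1-\beta^2)R^2+o(R^2)$. Thus (23) forces $\int_{\rm shell}x\,d\mu\ge c_1$ for a constant $c_1>0$.

Choose $\beta''\in(\beta_*,\beta')$ and let $l<\beta''R$. On the shell, $\theta_l'$ lies between a positive constant and one. The part of the shell where $\cos^2\theta_l<c_2$ therefore has measure at most $C\sqrt{c_2}$, which is below $c_1/2$ for small $c_2$. On the rest, $j_l^2\ge c_2/R^2$ by (17). Since $x\le1$,

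$$
\lambda_l\ge\frac{Nc_1c_2}{2R^2}.
$$

So $\beta''$ is covered, a contradiction. Hence every $\beta<1$ is covered.

By (16), $\hat m$ is then bounded on each ball $r\le\beta R$ with $\beta<1$. Equations (21) and (22) and Markov's inequality give a constant $K_\beta$, independent of $\tau$, such that for large $R$

$$
\sum_{l<\beta R}(2l+1)g_l\le K_\beta R^2,\qquad{\rm Prob}\{r\le\beta R,\ m(\mathbf r)>K_\beta\}=O^*(R^{-1/2}).\tag{24}
$$

In the second relation $\mathbf r$ is an independent point with distribution $\mu$.

These bounds apply to any subset $B$ of atoms chosen by label, provided $|B|/R^2$ tends to a limit above one. Let $A_B$, $G_B$ and $m_B$ refer to that subset. For $j\notin B$ define

$$
y=A_B^\dagger G_Bv_j=(\tau+A_B^\dagger A_B)^{-1}A_B^\dagger v_j.
$$

This vector is real. Let $q\in\mathbb R^N$ equal $1$ on atom $j$, $-y$ on $B$, and zero elsewhere. Then $Aq=\tau G_Bv_j$, so

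$$
\|y\|^2\le m_B(\mathbf r_j),\qquad\|Aq\|^2\le\tau\,m_B(\mathbf r_j).\tag{25}
$$

A typical atom thus has a finite share in a state $q$ that is almost dark.

### 4.3. Equalization of the weights

Set $\tau=(\ln R)^{-4}$. In this subsection the bounds hold with probability tending to one, simultaneously for all admissible $w$. This uniformity is essential, since $w$ may depend on the positions.

**Admissible weights preserve darkness.** The real part of $H_W$ is

$$
H=\tfrac12(W\Gamma+\Gamma W)+\epsilon W\ge0.
$$

The coherent interaction $V$ has dropped out. Take $q$ from (25) with $m_B(\mathbf r_j)\le K$, and put $q'=Wq$. Then

$$
q^THq\le C(\|A\|\sqrt\tau+\epsilon),\qquad q'^THq'\le C\|A\|^2,
$$

$$
q'^THq\ge\tfrac12\|AWq\|_d^2-C\|A\|\sqrt\tau.
$$

The Cauchy–Schwarz inequality for $H$, together with (18) and $\epsilon\ln R\to0$, gives

$$
\|AWq\|^2\le C\bigl(\|A\|^3\sqrt\tau+\epsilon\|A\|^2\bigr)^{1/2}+C\|A\|\sqrt\tau=o(1).\tag{26}
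$$

**The weights are equal on average.** Divide the labels into a fixed number $n_0$ of nearly equal groups, with $\kappa(1-2/n_0)>1$. Let $U$ be the union of two groups and $B$ its complement. Define

$$
T=A_BW_BA_B^\dagger G_B,\qquad\|T\|\le\|A_B\|/\sqrt\tau=O^*(1).
$$

For $j\in U$ with bounded $m_B(\mathbf r_j)$, eq. (26) reads

$$
\|Tv_j-w_jv_j\|=o(1).\tag{27}
$$

Introduce the function $\chi(\mathbf r,\mathbf n)=e^{i\mathbf n\cdot\mathbf r}[Tv(\mathbf r)](\mathbf n)$ and its angular moments

$$
\rho=\int\chi\,\frac{d\mathbf n}{4\pi},\qquad\mathbf J=\int\mathbf n\,\chi\,\frac{d\mathbf n}{4\pi},\qquad\Theta=\int(\mathbf n\mathbf n-\tfrac13)\,\chi\,\frac{d\mathbf n}{4\pi}.
$$

All three are $O^*(1)$ on the whole of $\mathbb R^3$. Wherever (27) holds, $\rho(\mathbf r_j)-w_j$, $\mathbf J(\mathbf r_j)$ and $\Theta(\mathbf r_j)$ are $o(1)$.

Fix $\beta<1$. By (24), the atoms of $U$ with $r_j\le\beta R$ and $m_B(\mathbf r_j)>K_\beta$ make up a fraction less than $R^{-1/4}$. Hence

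$$
\frac1{|U|}\sum_{j\in U,\ r_j\le\beta R}\Bigl(|\rho(\mathbf r_j)-w_j|^2+|\mathbf J(\mathbf r_j)|^2+|\Theta(\mathbf r_j)|^2\Bigr)=o(1).\tag{28}
$$

Averages over $U$ may be replaced by integrals. Indeed, each component of the moments has the form $\sum_{k\in B}w_kb_k$, with

$$
b_k(\mathbf r)=\langle v(\mathbf r),\omega v_k\rangle\,\langle G_Bv_k,v(\mathbf r)\rangle,\qquad|\omega(\mathbf n)|\le1.
$$

The $b_k$ do not depend on the positions in $U$, and (14) gives $\|b_k\|_{L^2(\mu)}=O^*(R^{-3/2})$. Condition on $B$ and multiply the $b_k$ by the indicator of a given ball. Then apply (19) to the real and imaginary parts, with $\Phi$ equal to the square truncated outside the range $O^*(1)$ of the moments. The expected maximal difference between the empirical and the exact mean square is

$$
O^*\bigl(NR^{-3/2}|U|^{-1/2}\bigr)=O^*(R^{-1/2}).\tag{29}
$$

The same holds for $\rho-z$, uniformly in constants $|z|\le\|A_B\|/\sqrt\tau$, since this adds only one function to each family. Thus $\mathbf J$ and $\Theta$ are $o(1)$ in $L^2(\mu)$ on the ball $r\le\beta R$.

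The moments are not independent. Since $(\nabla^2+1)Tv(\mathbf r)=0$, one has $\nabla^2\chi=2i\,\mathbf n\cdot\nabla\chi$. Multiplying by $\mathbf n$ and integrating over directions gives the exact identity

$$
\nabla\rho=-3\,{\rm div}\Bigl(\Theta+\frac i2\nabla\mathbf J\Bigr).\tag{30}
$$

It has the form of a pressure balance: an isotropic radiation field without sources must be spatially uniform.

To use it, note that the Fourier transform of $\mathbf J$ is supported at wave numbers at most $2$. Hence $\nabla\mathbf J=\mathbf J*\nabla\Xi$ for a fixed Schwartz function $\Xi$. On a smaller ball $r\le\beta'R$, the contribution to this convolution from $r>\beta R$ decays faster than any power of $R$. By Young's inequality, $\nabla\mathbf J$ is also $o(1)$ in $L^2(\mu)$ on the smaller ball.

The Nečas inequality [17] states that $\nabla\rho={\rm div}\,\mathsf F$ on a ball implies $\|\rho-z\|_2\le C\|\mathsf F\|_2$, where $z$ is the mean of $\rho$ on that ball. By scaling, $C$ does not depend on the radius. So (30) shows that $\rho-z$ is $o(1)$ in $L^2(\mu)$ for $r\le\beta'R$. Returning to the atoms through (29) and (28), one finds

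$$
\sum_{j\in U,\ r_j\le\beta'R}|w_j-z|^2=o(N).
$$

The weights are bounded and $\beta'$ can be arbitrarily close to one, so $\sum_{j,k\in U}(w_j-w_k)^2=o(N^2)$. Every pair of atoms lies in one of the finitely many sets $U$. With $\bar w=N^{-1}\sum_jw_j$ it follows that

$$
\frac1N\sum_j(w_j-\bar w)^2=o(1).\tag{31}
$$

**The weights are equal atom by atom.** Equation (31) still allows exceptional atoms that depend on $w$. To remove this dependence, let $\mathcal S_K$ consist of the atoms with

$$
\langle v_j,G_jv_j\rangle\le K,\qquad\frac1N\sum_{k\ne j}\Bigl(\frac R{r_{jk}}\Bigr)^{5/2}\le K,\qquad\min_{k\ne j}r_{jk}\ge1.\tag{32}
$$

This set of labels is unchanged when the cloud is rotated. For $K\ge K_\beta$, the three conditions fail with probabilities at most $1-\beta^3+o(1)$, $C/K$ and $CN/R^3$, respectively. Therefore

$$
\pi_K\equiv\limsup_{R\to\infty}{\rm Prob}\{j\notin\mathcal S_K\}\longrightarrow0\qquad(K\to\infty).\tag{33}
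$$

For $j\in\mathcal S_K$, construct $q$ with $B$ equal to all other atoms. Equations (25) and (26) give $\langle v_j,A(W-\bar w)q\rangle=o(1)$, that is,

$$
w_j-\bar w=\sum_{k\ne j}\frac{\sin r_{jk}}{r_{jk}}\,(w_k-\bar w)\,y_k+o(1).
$$

By the Cauchy–Schwarz and Hölder inequalities, the square of the sum is at most

$$
K\sum_{k\ne j}\frac{(w_k-\bar w)^2}{r_{jk}^2}\le K^{9/5}\,\frac N{R^2}\Bigl(\frac1N\sum_k|w_k-\bar w|^{10}\Bigr)^{1/5}.
$$

This tends to zero by (31). For every fixed $K$, therefore,

$$
\max_{j\in\mathcal S_K}|w_j-\bar w|=o(1).\tag{34}
$$

### 4.4. "Stopping" of light

The value of $\bar w$ is found by testing (7) with a configuration that radiates the beam. Fix $\tau_0\in(0,1]$, independent of $R$, and put

$$
G_0=(\tau_0+AA^\dagger)^{-1},\qquad p=A^\dagger G_0\varphi,\qquad\tilde p=I_Kp,
$$

where $I_K$ projects onto the atoms in $\mathcal S_K$. Note that $\|A^\dagger G_0\|^2\le1/4\tau_0$, so $\tilde p$ is bounded.

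Since $\varphi-Ap=\tau_0G_0\varphi$ and $\tau_0g_l\le1$, eqs. (12) and (24), used at $\tau=\tau_0$, give

$$
\mathbb E\|\varphi-Ap\|^2\le\tau_0\sum_lg_l\|\Pi_l\varphi\|^2\le C_0\bigl(\tau_0K_\beta+1-\beta^2\bigr)+o(1).\tag{35}
$$

Two further estimates follow from symmetry. If $Y$ is a random operator for which $\mathbb EY^\dagger Y$ is rotation invariant, then Schur's lemma and (12) imply

$$
\mathbb E\|Y\varphi\|^2\le C_0R^{-2}\,\mathbb E\,{\rm tr}\,Y^\dagger Y.
$$

For $Y=A(1-I_K)A^\dagger G_0$ the trace is at most $(N-|\mathcal S_K|)/4\tau_0$. Hence

$$
\mathbb E\|A(p-\tilde p)\|^2\le C\pi_K/\tau_0+o(1).\tag{36}
$$

Next let $Y$ consist of the nine operators $I_K\mathsf G^{\alpha\alpha'}I_KA^\dagger G_0$. Here $\mathsf G^{\alpha\alpha'}$ is the matrix formed by one Cartesian component of $\mathsf G(\mathbf r_j-\mathbf r_k)$, with zero diagonal. Summing over all components makes $\mathbb EY^\dagger Y$ rotation invariant. On $\mathcal S_K$ the matrix elements are at most $C/r_{jk}$, and $\mathbb E\,r_{jk}^{-2}\le C/R^2$. Thus $\mathbb E\,{\rm tr}\,Y^\dagger Y\le CN^2/(R^2\tau_0)$, and (2) gives

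$$
\mathbb E\|I_KM\tilde p\|^2\le C/\tau_0.\tag{37}
$$

Given $\delta_1\in(0,1)$, choose first $\beta$ close to one, then $\tau_0$ small, and then $K$ large. By (33), (35) and (36), for large $R$ the relations

$$
\|A\tilde p-\varphi\|_d\le\delta_1,\qquad|\mathcal S_K|\ge(1-\delta_1)N
$$

hold with probability at least $1-\delta_1$. On this event, inserting $\tilde p$ into (7) yields

$$
\begin{aligned}
(1-\delta_1)^2&\le|u^\dagger\tilde p|^2\le{\rm Re}\,\tilde p^\dagger WM\tilde p\\
&\le\bar w\bigl[(1+\delta_1)^2+\epsilon\|\tilde p\|^2\bigr]+\max_{j\in\mathcal S_K}|w_j-\bar w|\;\|\tilde p\|\,\|I_KM\tilde p\|.
\end{aligned}
$$

The last term tends to zero in probability, by (34) and (37). Using (34) once more, with probability at least $1-2\delta_1$ for large $R$, every admissible $w$ satisfies

$$
w_j>1-5\delta_1\qquad\text{for all }j\in\mathcal S_K.
$$

Criterion (9) now gives the first assertion of the theorem, with $\mathcal S=\mathcal S_K$ and $\delta_1$ small enough.

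If the moduli $|s_j|$ are prescribed, the expected weight of $s$ outside $\mathcal S_K$ is at most $\pi_K+o(1)$. The second assertion follows from (33) and the Lipschitz continuity of $\sqrt\eta$. This completes the proof.

## 5. Quantum memory and decoherence

The set $\mathcal S$ does not depend on the beam, so the same spin wave serves for writing and for reading. Let both steps have efficiency at least $1-\delta$. After writing, the part of the state orthogonal to that spin wave has norm at most $\sqrt\delta$. Since the read-out is a contraction, this part contributes at most $\delta$ to the amplitude of the desired output. The total amplitude is thus at least $1-2\delta$, and

$$
\eta_{\rm total}\ge1-4\delta.\tag{38}
$$

The incoming and outgoing beams may have different directions and profiles. In particular, forward retrieval carries no penalty. The vacuum is unaffected by the controls, so the result applies to any superposition of zero and one photon.

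The theorem covers the symmetric spin wave $s_j=1/\sqrt N$ considered in [2], and also a spin wave located on one prescribed atom. In the second case the cloud acts as an antenna for that atom. The other atoms can be returned to $|b\rangle$ before the read-out, which removes any spin flips or dephasing they have suffered. As long as they stay in place, the decoherence during storage is that of a single atom, up to the transfer error. In [2] a sensitivity independent of $N$ was inferred from equivalence classes of storage states. Here it follows from the choice of the storage state.

Equation (6) shows that two imperfections do no harm. Known static shifts of the individual optical resonances do not change $F_j$, and hence leave $\eta$ unchanged. Additional addressed atoms cannot lower $\eta$, because $X$ may be taken to vanish on them. Unit efficiency is therefore also reached in any cloud that contains a ball of the kind considered.

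The result is an asymptotic statement about the model (1), which neglects motion, recoil and retardation. The condition $\epsilon\ln R\to0$ calls for a nearly closed transition, with $|c\rangle$ for instance a long-lived higher level, as in the array proposal [5]. The mean distance between atoms grows as $R^{1/3}$, so the typical spacing is many wavelengths. No bound has been derived on the pulse duration, the Stokes power or the rate of convergence in $R$. The critical case $D=9$ is left open.

## 6. Summary

The optimal efficiency of a photon memory made of individually addressed atoms has been expressed as a semidefinite program and analyzed for a large random ball. Perfect storage and retrieval set in at one atom per radiation mode, that is, at the optical depth $D=9$. Below this value the atoms cannot reproduce a beam that illuminates the whole cloud. Above it, dark states allow the excitation to be moved between atoms with vanishing loss, and the photon can be mapped onto a prescribed spin wave and back.

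The error of about $5.8/D$ known for disordered ensembles is therefore not a consequence of disorder itself. With local control it can be removed at finite optical depth.

## References

1. M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett. **84**, 5094 (2000).
2. M. Fleischhauer and C. Mewes, arXiv:quant-ph/0110056.
3. A. V. Gorshkov, A. André, M. Fleischhauer, A. S. Sørensen and M. D. Lukin, Phys. Rev. Lett. **98**, 123601 (2007); A. V. Gorshkov, A. André, M. D. Lukin and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).
4. A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble and D. E. Chang, Phys. Rev. X **7**, 031024 (2017).
5. M. T. Manzoni, M. Moreno-Cardoner, A. Asenjo-Garcia, J. V. Porto, A. V. Gorshkov and D. E. Chang, New J. Phys. **20**, 083048 (2018).
6. Y. Solomons, R. Ben-Maimon and E. Shahmoon, arXiv:2302.04913; C.-R. Mann *et al.*, arXiv:2402.06439; R. Ben-Maimon, O. Firstenberg, N. Davidson and E. Shahmoon, arXiv:2604.14101.
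7. A. Grankin, P. O. Guimond, D. V. Vasilyev, B. Vermersch and P. Zoller, arXiv:1802.05592; O. Rubies-Bigorda, V. Walther, T. L. Patti and S. F. Yelin, arXiv:2108.13964.
8. E. Akkermans, A. Gero and R. Kaiser, Phys. Rev. Lett. **101**, 103602 (2008); S. E. Skipetrov and A. Goetschy, J. Phys. A **44**, 065102 (2011).
9. V. Viggiano *et al.*, arXiv:2407.11858.
10. Z. Kuang and O. D. Miller, Phys. Rev. Lett. **125**, 263607 (2020); H. Zhang, Z. Kuang, S. Puri and O. D. Miller, arXiv:2105.06054.
11. M. Sion, Pacific J. Math. **8**, 171 (1958).
12. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. IX.
13. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), §§8.5 and 13.74; NIST Digital Library of Mathematical Functions, §§10.14 and 10.18.
14. J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
15. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chs. 3 and 11.
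16. J. W. Silverstein and Z. D. Bai, J. Multivariate Anal. **54**, 175 (1995).
17. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed. (Springer, 2011), §III.3. The inequality is the dual form of Bogovskiĭ's estimate for the divergence equation.
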